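\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{exa}[equation]{Example}
\newtheorem{defi}[equation]{Definition}
\newenvironment{example}{\begin{exa}\rm}{\end{exa}}
\newenvironment{definition}{\begin{defi}\rm}{\end{defi}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\wdel}{w_{\delta}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\bp}{\noindent{\sc Proof: }}
\newcommand{\bpo}[1]{\noindent{\sc Proof of #1: }}
\newcommand{\eop}{\nopagebreak\hspace*{\fill}{$\Box$}\medskip}

\begin{document}
\title{On the invariance of Lescop's $\wdel$ for genus one knots}
\author{Claude}
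\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lescop associated a number $\wdel$ with a genus one Seifert surface in a rational homology $3$-sphere. She proved that it depends only on the boundary knot when the surface is null-homologous. We give a short proof of this theorem by Fox calculus, and we remove the homological hypothesis. Up to explicit linking terms, the second coefficient of the Alexander polynomial of a curve on the surface is a quadratic form in the homology class of the curve. The number $\wdel$ is a trace of this form, and two disjoint Seifert surfaces give the same trace.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Conventions and notation}
Manifolds are compact and oriented, and homology has rational coefficients unless $\ZZ$ is displayed. Throughout, $R$ is a \emph{$\QQ$-sphere}, that is, a closed $3$-manifold with the rational homology of $S^3$, and $lk$ is its rational linking number. Seifert surfaces are connected. For a cycle $u$ of a Seifert surface $\Sigma$, we write $u_+$ and $u_-$ for its push-offs to the positive and negative sides. The Seifert form $V(u,v)=lk(u,v_-)$ and the intersection form of $\Sigma$ are related by
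$$V(u,v)-V(v,u)=\langle u,v\rangle.$$
When $\Sigma$ has genus one, a basis $(\alpha,\beta)$ of $H_1(\Sigma;\ZZ)$ is \emph{symplectic} if $\langle\alpha,\beta\rangle=1$. We set $q(u)=V(u,u)$, and we let $d$ be the determinant of $V$ in a symplectic basis.

\subsection{Overview}

The invariant $\wdel$ of \cite{Les23} is computed from the Alexander polynomials of three curves on a genus one Seifert surface. The proof in \cite{Les23} that it is a knot invariant is indirect. A structure theorem for Alexander forms of genus two homology handlebodies is used to compute a normalized Reidemeister torsion up to degree two. This gives a first knot invariant, which mixes $\wdel$ with a Sato--Levine invariant. A second mixture is supplied by the invariant $w_3$ of \cite{Les09}, which comes from a finite type invariant of degree two of $\QQ$-spheres. The two equations are then solved for $\wdel$. The formula for $w_3$ and this last step both use the hypothesis that the surface is null-homologous. For knots in $S^3$, related expressions occur in Ohtsuki's computation of the two-loop part of the Kontsevich integral of a genus one knot \cite[Theorem 3.1]{Oht}; see also \cite{Ito}.

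Here we compare the values of $\wdel$ on two surfaces directly. We need no finite type invariant, no Sato--Levine invariant, no multivariable Alexander polynomial and no duality for torsions. Apart from the basic topology of surfaces and $3$-manifolds, we quote only the classical formulas of Fox and Seifert for the Alexander polynomial of a knot, recalled in \eqref{eqFox} and \eqref{eqSeifert}.

Several ideas are borrowed. Alexander forms come from \cite[Section 3]{Les98}. The plan of cutting $R$ along two disjoint Seifert surfaces, and the linking number argument that ends Section~\ref{subdisjoint}, come from \cite[Section 4.1]{Les23}. The reduction to disjoint surfaces is due to Scharlemann and Thompson \cite{ST} in $S^3$ (see also \cite{Kak}), and it is carried out for genus one surfaces in $\QQ$-spheres in \cite[Section 4.2]{Les23}. We reprove what we use of these. The tool that shortens the proof is the \emph{linearization} of Definition~\ref{deflin}. It is an elementary analogue, for the Alexander module, of Massuyeau's symplectic expansions of surface groups \cite{Mas}.

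\subsection{The invariant and the main theorem}

Let $J$ be a knot of order $n$ in $H_1(R;\ZZ)$. Its Alexander polynomial $\Delta(J)\in\ZZ[t^{\pm1/(2n)}]$ is the order of the first integral homology of the infinite cyclic cover of its exterior. The variable $t$ corresponds to a meridian, and $\Delta(J)$ is normalized to be symmetric and positive at $t=1$. As in \cite[Section 2.1]{Les23}, set
$$\lambda'(J)=\frac{\Delta(J)''(1)}{2\Delta(J)(1)}+\frac1{24}\left(1-\frac1{n^2}\right).$$

Let $\Sigma$ be a genus one Seifert surface of a knot $K$ in $R$. Choose a symplectic basis $(\alpha,\beta)$, set $\gamma=-\alpha-\beta$, and represent these three classes by simple closed curves of $\Sigma$. Let $a$, $b$, $c$ be the rational numbers such that
$$2q(\alpha)=b+c,\qquad 2q(\beta)=c+a,\qquad 2q(\gamma)=a+b.$$
Lescop's definitions are
\begin{align*}
\lambda'(a,b,c)&=\tfrac14(ab+bc+ca+1),\\
\wdel(a,b,c)&=\tfrac18(a+b)(b+c)(c+a)-(a+b+c)\lambda'(a,b,c),\\
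\wdel(\Sigma)&=4a\lambda'(\alpha)+4b\lambda'(\beta)+4c\lambda'(\gamma)+\wdel(a,b,c).
\end{align*}

\begin{theorem}\label{thmmain}
For every genus one Seifert surface $\Sigma$ of a knot $K$ in a $\QQ$-sphere, we have $\lambda'(K)=\lambda'(a,b,c)$, and $\wdel(\Sigma)$ is independent of the symplectic basis and of the curves that represent it. Moreover, $\wdel(\Sigma)$ depends only on $K$.
\end{theorem}

This is the theorem of \cite[Section 1.2]{Les23}, except that the last assertion is proved there under the assumption that $\Sigma$ is \emph{null-homologous}, which means that $H_1(\Sigma;\ZZ)\to H_1(R;\ZZ)$ is zero.

\subsection{A quadratic form and its trace}

The next two propositions explain the formula for $\wdel$. They are proved in Section~\ref{secquad}.

\begin{proposition}\label{propquad}
There is a unique quadratic form $Q_\Sigma$ on $H_1(\Sigma)$ such that every non-separating simple closed curve $J$ of $\Sigma$ satisfies
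$$\lambda'(J)=Q_\Sigma(J)+\frac{q(J)^2+2d+1}{24}.$$
\end{proposition}

Define the \emph{trace} of a quadratic form $S$ on $H_1(\Sigma)$ by
$$T_\Sigma(S)=aS(\alpha)+bS(\beta)+cS(\gamma).$$

\begin{proposition}\label{proptrace}
The linear form $T_\Sigma$ does not depend on the symplectic basis. We have $\lambda'(K)=d=\lambda'(a,b,c)$ and
$$\wdel(\Sigma)=4\,T_\Sigma(Q_\Sigma).$$
\end{proposition}

\begin{example}
Let $\Sigma$ be the fibre surface of the trefoil with $a=b=c=1$. The curves $\alpha$, $\beta$, $\gamma$ are unknotted, and $d=1$. Hence $Q_\Sigma=-q/6$ and $\wdel(\Sigma)=-2$. Every non-separating simple closed curve $J$ of this surface satisfies $24\lambda'(J)=(q(J)-1)(q(J)-3)$.
\end{example}

\subsection{Plan of the proof of invariance}

The two propositions give the first sentence of Theorem~\ref{thmmain}. The second sentence follows from them and from the two lemmas below, which are proved in Section~\ref{secinv}.

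\begin{lemma}\label{lemdisjoint}
If $\Sigma$ and $\Sigma'$ are genus one Seifert surfaces of $K$ such that $\Sigma\cap\Sigma'=K$, then $T_\Sigma(Q_\Sigma)=T_{\Sigma'}(Q_{\Sigma'})$.
\end{lemma}

\begin{lemma}\label{lemchain}
Any two genus one Seifert surfaces of $K$ are joined by a finite sequence of such surfaces, in which consecutive terms meet only along $K$ after an isotopy.
\end{lemma}

\section{Alexander forms and linearizations}

\subsection{Alexander forms over power series}

For a finite-dimensional rational vector space $U$, let $\QQ[[U]]$ be its completed symmetric algebra. It is a local ring of power series. We write $\mm$ for its maximal ideal, and $O(j)$ for an element of $\mm^j$ or of $\mm^j$ times a module. A linear map $U\to U'$ induces a ring morphism $\QQ[[U]]\to\QQ[[U']]$, which we call a \emph{substitution}.

If $P\in\QQ[[U]]$ has a nonzero constant term $P(0)$, let $\ell_2(P)\in\Sym^2U$ be the degree two part of $\log(P/P(0))$. The map $\ell_2$ turns products into sums, commutes with substitutions and ignores terms in $O(3)$. For $u\in U$, set $\epsilon(u)=(e^u-1)/u=1+u/2+\cdots$. Then
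$$\ell_2(\pm e^u)=0\qquad\mbox{and}\qquad\ell_2(\epsilon(u))=u^2/24.$$

Let $(M,\star)$ have the homotopy type of a finite connected based $2$-complex, and set $g=1-\chi(M)$ and $\Lambda_M=\QQ[[H_1(M)]]$. Choose a presentation
$$\pi_1(M,\star)=\langle\xi_1,\dots,\xi_{r+g}\mid\rho_1,\dots,\rho_r\rangle.$$
A loop and its class in $H_1(M)\subset\Lambda_M$ are denoted by the same letter. Fox's rule
$$\widetilde{uv}=\tilde u+e^u\,\tilde v$$
assigns to each word $u$ a vector $\tilde u$ of the free $\Lambda_M$-module with basis $(\tilde\xi_i)$. Let $\CH_M$ be the quotient of this module by the $\tilde\rho_j$. Each $u\in\pi_1(M,\star)$ has a well-defined class $\tilde u\in\CH_M$, and there is a linear map $\partial\colon\CH_M\to\Lambda_M$ such that $\partial\tilde u=e^u-1$. A based map induces a map of these modules, which is compatible with the substitution on $H_1$, with $u\mapsto\tilde u$ and with $\partial$.

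The \emph{Alexander form} of the presentation is the linear form on $\bigwedge^g\CH_M$ given by
$$\CA_M(v_1\wedge\dots\wedge v_g)=\det(\tilde\rho_1,\dots,\tilde\rho_r,v_1,\dots,v_g).$$
We will also use the alternating bilinear map
$$\kappa(v,w)=(\partial v)\,w-(\partial w)\,v\qquad(v,w\in\CH_M).$$

\begin{lemma}\label{lembasis}
Let $v_1,\dots,v_g\in\CH_M$. Assume that $\partial v_1,\dots,\partial v_g$ lie in $H_1(M)$ and form a basis of it. Then $\CH_M$ is free with basis $(v_1,\dots,v_g)$, and $\CA_M(v_1\wedge\dots\wedge v_g)$ has a nonzero constant term. If $g=2$, then $\kappa(v_1,v_2)$ generates $\ker\partial$.
\end{lemma}
\bp We have $\CH_M/\mm\CH_M=H_1(M)$, and the class of $v$ in this quotient is the linear part of $\partial v$. So the square matrix $(\tilde\rho_1,\dots,\tilde\rho_r,v_1,\dots,v_g)$ is invertible modulo $\mm$, hence invertible. The last assertion holds because $\partial v_1$ and $\partial v_2$ are the two variables of $\Lambda_M$, and are therefore coprime.
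\eop

Let $X_J$ be the exterior of a knot $J$ of order $n$, let $m$ be a based meridian, and write $h$ for the class of $m$. Then $g=1$ and $\Lambda_{X_J}=\QQ[[h]]$. Fox's computation of the Alexander polynomial \cite{Fox} says that, for any presentation as above, there is $s\in\QQ$ such that
\begin{equation}\label{eqFox}
\CA_{X_J}(\tilde m)=\pm e^{sh}\,\frac{e^h-1}{e^{h/n}-1}\,\Delta(J)(e^h).
\end{equation}
(This formula serves as the definition of $\Delta(J)$ in \cite[Section 2.1]{Les23}.) The fraction equals $n\epsilon(h)/\epsilon(h/n)$, and $\Delta(J)'(1)=0$ by symmetry. Therefore
\begin{equation}\label{eqlambda}
\ell_2\bigl(\CA_{X_J}(\tilde m)\bigr)=\lambda'(J)\,h^2.
\end{equation}
Thanks to this formula, we never have to normalize an Alexander form.

\subsection{Linearizations of a genus one surface}

Let $\Sigma$ be a genus one surface with boundary $K$. Fix $\star\in K$, and let $k\in\pi_1(\Sigma,\star)$ be the loop that runs once around $K$ backwards. We can identify $\Sigma$, with its orientation, with a square whose opposite sides are glued and from which an open disk touching one corner at $\star$ is removed. The sides give two simple loops $x$ and $y$ with
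$$\langle x,y\rangle=1\qquad\mbox{and}\qquad xyx^{-1}y^{-1}=k.$$
We call any $(x,y)$ obtained in this way a \emph{standard pair}. By the classification of surfaces, each non-separating simple closed curve of $\Sigma$ is isotopic to the first loop of a standard pair. The module $\CH_\Sigma$ is free of rank two, and Fox's rule gives
$$\tilde k=\kappa(\tilde x,\tilde y)\neq0,\qquad\partial\tilde k=0.$$

\begin{definition}\label{deflin}
A \emph{linearization} of $\Sigma$ is a $\QQ$-linear map $\theta\colon H_1(\Sigma)\to\CH_\Sigma$ such that $\partial\theta(u)=u$ for all $u$, and
$$\kappa\bigl(\theta(x),\theta(y)\bigr)=\tilde k$$
for a symplectic basis $(x,y)$. Since $\kappa$ is alternating, the last equality then holds for all symplectic bases.
\end{definition}

\begin{lemma}\label{lemlin}
Linearizations exist. If $\theta$ is a linearization and $(x,y)$ is any standard pair, then:
\begin{enumerate}
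\item $\tilde x=\epsilon(x)\bigl(\theta(x)+\phi\,\tilde k\bigr)$, where $\phi=\frac12-\frac{y}{12}+\mu x+O(2)$ for some $\mu\in\QQ$;
\item the matrix of $(\tilde x,\tilde y)$ in the basis $(\theta(x),\theta(y))$ has determinant $1$.
\end{enumerate}
\end{lemma}
\bp For $\phi,\psi\in\Lambda_\Sigma$, consider
$$v=\frac{\tilde x}{\epsilon(x)}-\phi\,\tilde k\qquad\mbox{and}\qquad w=\frac{\tilde y}{\epsilon(y)}-\psi\,\tilde k.$$
We have $\partial v=x$ and $\partial w=y$. Expanding $\kappa(v,w)=xw-yv$, we see that $\kappa(v,w)=\tilde k$ if and only if
\begin{equation}\label{eqphi}
x\psi-y\phi=\frac1{\epsilon(x)\epsilon(y)}-1.
\end{equation}
The right-hand side has no constant term, so \eqref{eqphi} has solutions, and each solution gives a linearization.

Now let $\theta$ be any linearization. By Lemma~\ref{lembasis}, $(\theta(x),\theta(y))$ is a basis and $\tilde k$ generates $\ker\partial$. So $(\theta(x),\theta(y))$ has the form $(v,w)$ above, and \eqref{eqphi} holds. Setting $x=0$ in \eqref{eqphi} yields
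$$\phi|_{x=0}=\frac1y-\frac1{e^y-1}=\frac12-\frac y{12}+O(2),$$
which proves (1). Assertion (2) follows from $\kappa(\tilde x,\tilde y)=\kappa(\theta(x),\theta(y))\neq0$.
\eop

\section{The quadratic form of a genus one Seifert surface}
\label{secquad}

\subsection{Alexander polynomials of the curves of the surface}

Thicken the interior of $\Sigma$ in $R$ to a handlebody $B$ bounded by two copies $\Sigma_-$ and $\Sigma_+$ of $\Sigma$ that meet along $K$. Let $E$ be the closure of $R\setminus B$, based at $\star\in K$. We have $1-\chi(E)=2$. By Alexander duality, $w\mapsto lk(\cdot,w)$ identifies $H_1(E)$ with the dual of $H_1(\Sigma)$. Thus $\Sym^2H_1(E)$ is the space of quadratic forms on $H_1(\Sigma)$. The map $f(u)=u_--u_+$ satisfies
$$lk(z,f(u))=\langle z,u\rangle\qquad\mbox{for all }z,u\in H_1(\Sigma),$$
so it is an isomorphism from $H_1(\Sigma)$ to $H_1(E)$.

Choose a presentation of $\pi_1(E,\star)$ and a linearization $\theta$ of $\Sigma$. The inclusions of $\Sigma_\pm$ turn $\theta$ into two maps $\theta_\pm\colon H_1(\Sigma)\to\CH_E$. Set $\Theta=\theta_--\theta_+$, so that $\partial\Theta=f$. By Lemma~\ref{lembasis}, the series
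$$P_\Sigma=\CA_E\bigl(\Theta(x)\wedge\Theta(y)\bigr)$$
has a nonzero constant term. Since $\Theta$ is linear, $P_\Sigma$ is the same for all symplectic bases $(x,y)$. We show that
\begin{equation}\label{eqQ}
Q_\Sigma=\ell_2(P_\Sigma)
\end{equation}
has the required property.

\medskip
\bpo{Proposition~\ref{propquad}} A quadratic form is determined by its values on $\alpha$, $\beta$ and $\gamma$, whence uniqueness. In particular, the proof will show that \eqref{eqQ} does not depend on our choices.

Let $(x,y)$ be a standard pair with $x$ isotopic to $J$, and abbreviate $q(J)$ to $q$. Open the loop $x$ at $\star$ into a proper arc of $\Sigma$. Cutting $\Sigma$ along this arc leaves an annulus with core $J$. Hence, cutting $B$ along the disk lying over the arc leaves a tubular neighborhood of $J$. In other words, $X_J$ is obtained from $E$ by attaching a $2$-handle along $\rho=x_-x_+^{-1}$. We present $\pi_1(X_J)$ by adding the relator $\rho$ to our presentation of $\pi_1(E)$.

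The map $H_1(E)\to H_1(X_J)$ is $w\mapsto lk(x,w)h$. From now on, we apply this substitution to all coefficients. Then
$$\CA_{X_J}(\tilde m)=\CA_E(\tilde\rho\wedge\tilde m).$$
Both $x_-$ and $x_+$ become $qh$, and $y_--y_+$ becomes $h$. The module $\CH_E$ becomes a free $\QQ[[h]]$-module with basis $(\Theta(x),\Theta(y))$, where $\partial\Theta(x)=0$ and $\partial\Theta(y)=h$. Let us express $\tilde m$, $\tilde k$ and $\tilde\rho$ in this basis.

Since $\partial\tilde m=e^h-1$, the coefficient of $\Theta(y)$ in $\tilde m$ is $\epsilon(h)$.

By the definition of a linearization,
$$\tilde k=h\bigl(lk(x,x_+)\,\theta_+(y)-lk(x,y_+)\,\theta_+(x)\bigr).$$
Modulo $h$, the vector in parentheses is the class $w=lk(x,x_+)y_+-lk(x,y_+)x_+$ of $H_1(E)$. We have $lk(x,w)=0$ and $lk(y,w)=d$, so $w=-d\,f(x)$. Thus
$$\tilde k=-dh\,\Theta(x)+O(2).$$

Finally, let $\phi_\pm$ be the two images of the series $\phi$ of Lemma~\ref{lemlin}. The constant term and the term $\mu x$ cancel in their difference, so $\phi_--\phi_+=-h/12+O(2)$. We get
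\begin{align*}
\tilde\rho=\tilde x_--\tilde x_+&=\epsilon(qh)\bigl(\Theta(x)+(\phi_--\phi_+)\tilde k\bigr)\\
&=\epsilon(qh)\Bigl(1+\frac{dh^2}{12}\Bigr)\Theta(x)+O(3).
\end{align*}
Consequently,
$$\CA_{X_J}(\tilde m)=\epsilon(h)\,\epsilon(qh)\Bigl(1+\frac{dh^2}{12}\Bigr)P_\Sigma+O(3),$$
where $P_\Sigma$ is taken after substitution. Apply $\ell_2$ and use \eqref{eqlambda} to obtain
$$\lambda'(J)=\frac1{24}+\frac{q^2}{24}+\frac d{12}+Q_\Sigma(J).$$
\eop

\subsection{The trace}

\bpo{Proposition~\ref{proptrace}} For $u\in H_1(\Sigma)$, the element $f(u)^2$ of $\Sym^2H_1(E)$ is the quadratic form $z\mapsto\langle z,u\rangle^2$. We claim that
\begin{equation}\label{eqtrace}
T_\Sigma\bigl(f(u)^2\bigr)=2q(u).
\end{equation}
Both sides are quadratic in $u$. They are both equal to $b+c$, $c+a$ and $a+b$ at $\alpha$, $\beta$ and $\gamma$ respectively, which proves the claim. Since squares span $\Sym^2H_1(E)$, Equation~\eqref{eqtrace} determines $T_\Sigma$ without reference to a basis.

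Next, $V(\alpha,\beta)+V(\beta,\alpha)=q(\gamma)-q(\alpha)-q(\beta)=-c$ and $V(\alpha,\beta)-V(\beta,\alpha)=1$. Hence $4d=(b+c)(c+a)-(c^2-1)$, that is, $d=\lambda'(a,b,c)$. Seifert's formula (see \cite[Proposition 2.3.13]{Les96} for $\QQ$-spheres) reads
\begin{equation}\label{eqSeifert}
\frac{\Delta(K)}{\Delta(K)(1)}=\det\bigl(t^{1/2}V-t^{-1/2}V^T\bigr)=1+d\,(t-2+t^{-1}).
\end{equation}
So $\lambda'(K)=d$.

Let $s_1$, $s_2$, $s_3$ be the elementary symmetric functions of $a$, $b$, $c$. Then $2d+1=(s_2+3)/2$ and
\begin{align*}
a\,q(\alpha)^2+b\,q(\beta)^2+c\,q(\gamma)^2&=\tfrac14(s_1s_2+3s_3),\\
\wdel(a,b,c)&=-\tfrac18(s_1s_2+s_3+2s_1).
\end{align*}
Proposition~\ref{propquad} now gives
$$\wdel(\Sigma)-4T_\Sigma(Q_\Sigma)=\frac{s_1s_2+3s_3}{24}+\frac{s_1(s_2+3)}{12}-\frac{s_1s_2+s_3+2s_1}{8}=0.$$
\eop

\section{Proof of the invariance of the trace}
\label{secinv}

\subsection{Two disjoint Seifert surfaces}
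\label{subdisjoint}

Assume that $\Sigma\cap\Sigma'=K$. Objects associated with $\Sigma'$ carry a prime. The closed genus two surface $F=\Sigma\cup(-\Sigma')$ splits $R$ into two manifolds $Y$ and $Z$, which we base at $\star\in K$. For a loop or a homology class $u$ of $F$, let $u_Y$ and $u_Z$ be its push-offs into $Y$ and $Z$.

By the Mayer--Vietoris sequence, $H_1(F)=H_1(\Sigma)\oplus H_1(\Sigma')$ maps isomorphically onto $H_1(Y)\oplus H_1(Z)$. Thus $H_1(F)=\CL_Y\oplus\CL_Z$, where $\CL_Y$ and $\CL_Z$ are the kernels of $u\mapsto u_Y$ and $u\mapsto u_Z$. These kernels are Lagrangian. Choose bases $(e_1,e_2)$ of $\CL_Y$ and $(e_1^*,e_2^*)$ of $\CL_Z$ such that $\langle e_i,e_j^*\rangle_F=\delta_{ij}$.

Choose standard pairs $(x,y)$ and $(x',y')$ and linearizations for $\Sigma$ and $\Sigma'$. Together, the two linearizations give a linear map $\theta_Y\colon H_1(F)\to\CH_Y$ such that $\partial\theta_Y(u)=u_Y$, and a similar map $\theta_Z$. By Lemma~\ref{lembasis}, $(\theta_Y(e_1^*),\theta_Y(e_2^*))$ is a basis of $\CH_Y$, and $(\theta_Z(e_1),\theta_Z(e_2))$ is a basis of $\CH_Z$.

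\begin{lemma}\label{lemvanish}
We have $\theta_Y(\CL_Y)\subset\mm^2\CH_Y$ and $\theta_Z(\CL_Z)\subset\mm^2\CH_Z$.
\end{lemma}
\bp The two surfaces have the same boundary loop $k$, so
$$\kappa\bigl(\theta_Y(x),\theta_Y(y)\bigr)-\kappa\bigl(\theta_Y(x'),\theta_Y(y')\bigr)=\tilde k-\tilde k=0.$$
In $\bigwedge^2H_1(F)$ we have $x\wedge y-x'\wedge y'=e_1\wedge e_1^*+e_2\wedge e_2^*$, since both sides are dual to the intersection form of $F$. Set $\eta_i=(e_i^*)_Y$. As $\partial\theta_Y(e_i)=0$, the displayed equality becomes
$$\eta_1\,\theta_Y(e_1)+\eta_2\,\theta_Y(e_2)=0.$$
By Lemma~\ref{lembasis}, $\theta_Y(e_i)=\sigma_i\kappa_Y$ for some $\sigma_i\in\Lambda_Y$, where
$$\kappa_Y=\eta_1\,\theta_Y(e_2^*)-\eta_2\,\theta_Y(e_1^*)$$
is a nonzero element of $\mm\CH_Y$. Hence $\eta_1\sigma_1+\eta_2\sigma_2=0$. The linear part of this relation shows that $\sigma_1$ and $\sigma_2$ lie in $\mm$. The argument for $Z$ is the same.
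\eop

\begin{lemma}\label{lemsplit}
There is an element $S$ of $\Sym^2H_1(Y)\oplus\Sym^2H_1(Z)$ whose images in $\Sym^2H_1(E)$ and $\Sym^2H_1(E')$ are $Q_\Sigma$ and $Q_{\Sigma'}$.
\end{lemma}
\bp Let $N$ be the wedge of $Y$ and $Z$ at $\star$, and present $\pi_1(N)$ by juxtaposing presentations of $\pi_1(Y)$ and $\pi_1(Z)$. After extension of scalars to $\Lambda_N$, we have $\CH_N=\CH_Y\oplus\CH_Z$. Set $\Theta_N=\theta_Y-\theta_Z$ and
$$P_N=\CA_N\bigl(\Theta_N(x')\wedge\Theta_N(y')\wedge\Theta_N(x)\wedge\Theta_N(y)\bigr).$$

Up to a nonzero rational factor, we may compute $P_N$ with the basis $(e_1^*,e_2^*,e_1,e_2)$ of $H_1(F)$ instead. By Lemma~\ref{lemvanish}, the images of these four classes under $\Theta_N$ have the block matrix
$$\begin{pmatrix}I&O(2)\\O(2)&-I\end{pmatrix}$$
in the basis $(\theta_Y(e_1^*),\theta_Y(e_2^*),\theta_Z(e_1),\theta_Z(e_2))$ of $\CH_N$. Its determinant is $1+O(4)$. So $P_N$ is a nonzero rational multiple of
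$$\CA_Y\bigl(\theta_Y(e_1^*)\wedge\theta_Y(e_2^*)\bigr)\;\CA_Z\bigl(\theta_Z(e_1)\wedge\theta_Z(e_2)\bigr)\;\bigl(1+O(4)\bigr).$$
The first factor is a unit of $\Lambda_Y$ and the second is a unit of $\Lambda_Z$. Therefore $S=\ell_2(P_N)$ belongs to $\Sym^2H_1(Y)\oplus\Sym^2H_1(Z)$.

The manifold $E$ is obtained by gluing $Y$ to $Z$ along $\Sigma'$ only, and $\Sigma_\pm$ are the two remaining copies of $\Sigma$. By van Kampen's theorem, we can present $\pi_1(E)$ by adding the relators $x'_Y(x'_Z)^{-1}$ and $y'_Y(y'_Z)^{-1}$ to the presentation of $\pi_1(N)$. Apply the substitution $\Lambda_N\to\Lambda_E$. The Fox vectors of the new relators are $\tilde x'_Y-\tilde x'_Z$ and $\tilde y'_Y-\tilde y'_Z$. The two maps $\Lambda_{\Sigma'}\to\Lambda_E$, through $Y$ and through $Z$, coincide. So Lemma~\ref{lemlin}(2) shows that these two vectors are obtained from $\Theta_N(x')$ and $\Theta_N(y')$ by a matrix of determinant $1$. On $H_1(\Sigma)$, the map $\Theta_N$ induces $\pm\Theta$. Hence the substitution sends $P_N$ to $P_\Sigma$, and it sends $S$ to $Q_\Sigma$ by \eqref{eqQ}. Exchanging the two surfaces leaves $P_N$ unchanged, so the same argument applies to $\Sigma'$.
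\eop

\bpo{Lemma~\ref{lemdisjoint}} By Lemma~\ref{lemsplit}, it suffices to show that $T_\Sigma$ and $T_{\Sigma'}$ agree on the images of $w^2$, for $w$ in $H_1(Y)$ or in $H_1(Z)$. By symmetry, assume that $w\in H_1(Y)$.

Write $w=u_Y$ with $u\in\CL_Z$, and $u=z+z'$ with $z\in H_1(\Sigma)$ and $z'\in H_1(\Sigma')$. Then $w=u_Y-u_Z$. In $H_1(E)$ we have $z'_Y=z'_Z$, so the image of $w$ is $\pm f(z)$. Likewise, its image in $H_1(E')$ is $\pm f'(z')$. By \eqref{eqtrace}, the two traces are $2q(z)$ and $2q'(z')$. Now $u_Z$ bounds a rational chain in $Z$, so it does not link cycles of $Y$. This gives
$$0=lk(u_Z,z_Y)=q(z)+lk(z',z)\quad\mbox{and}\quad 0=lk(u_Z,z'_Y)=lk(z,z')+q'(z').$$
Thus $q(z)=q'(z')$.
\eop

\subsection{Connecting two Seifert surfaces}

\bpo{Lemma~\ref{lemchain}} We work in the exterior $X$ of $K$. The boundaries of the two surfaces $\Sigma$ and $\Sigma'$ are parallel on $\partial X$. We can therefore assume that these boundaries are disjoint and that the surfaces meet transversally along $\nu$ circles. We argue by induction on $\nu$, the case $\nu=0$ being clear.

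Let $\nu>0$. Up to exchanging $\Sigma$ and $\Sigma'$, it is enough to find a Seifert surface $\Sigma_1$ of genus at most one that misses a parallel copy of $\Sigma$ and meets $\Sigma'$ in fewer than $\nu$ circles. Indeed, if $\Sigma_1$ is a disk, we can add a small handle to it without creating intersections.

Suppose first that some circle bounds a disk in one of the surfaces, say in $\Sigma'$. Take an innermost such disk $D$, compress $\Sigma$ along $D$, and let $\Sigma_1$ be the component with boundary. It has genus at most one and meets $\Sigma'$ in fewer circles. It misses a copy of $\Sigma$ pushed to the side opposite to $D$.

Suppose now that no circle bounds a disk in either surface. Then the circles cut both surfaces into pieces of non-positive Euler characteristic. A loop of $X$ has the same algebraic intersection with $\Sigma$ and with $\Sigma'$, namely its linking number with $K$. So there is a locally constant function
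$$W\colon X\setminus(\Sigma\cup\Sigma')\to\ZZ$$
that jumps by $+1$ when we cross $\Sigma$ positively and by $-1$ when we cross $\Sigma'$ positively. It takes two values on $\partial X$, and it takes values $j-1$, $j$, $j+1$, $j$ on the four quadrants around each circle. Hence its maximum or its minimum is not attained on $\partial X$. Let $\Omega$ be the closure of the set where $W$ takes this extreme value.

The set $\Omega$ misses $\partial X$ and contains at most one quadrant around each circle. Its oriented boundary is therefore $\pm(A-A')$, where $A\subset\Sigma$ and $A'\subset\Sigma'$ are unions of pieces with $\partial A=\partial A'$. The interior of each of them misses the other surface, and $\Omega$ lies on the same side of $\Sigma$ along all of $A$. The common boundary $\partial A$ is not empty, because $\Sigma$ and $\Sigma'$ contain no closed surface.

By symmetry, assume that $\chi(A')\geq\chi(A)$. The embedded oriented surface $(\Sigma\setminus A)\cup A'$ has Euler characteristic at least $-1$. Its closed components are unions of pieces, so their Euler characteristics are non-positive. Its component $\Sigma_1$ with boundary thus has genus at most one. Pushing $A'$ slightly out of $\Omega$ removes the circles of $\partial A$ from the intersection with $\Sigma'$ and creates no new ones. Finally, $\Sigma_1$ misses a copy of $\Sigma$ pushed to the side opposite to $\Omega$.
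\eop

This completes the proof of Theorem~\ref{thmmain}.

\end{document}
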